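\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Gaussian equivalence for all eigenvalues]{Gaussian equivalence for all eigenvalues of non-linear functions of orthogonally invariant matrices}
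\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply a measurable function $f$ to the entries of one or several, possibly correlated, orthogonally invariant random matrices of bounded norm. We show that the ordered eigenvalues of the resulting matrix are uniformly close to those of an explicit linear Gaussian model if and only if $t^4\,\PP(|f(g)|>t)\to0$ for Gaussian $g$. The model is that of Speicher and Wendel, corrected by a term of rank two which can create outliers. The equivalence extends to polynomials involving deterministic matrices, and so gives asymptotic freeness from them. For the limiting eigenvalue distribution, square integrability of $f$ is enough. The ReLU, modulus and maximum functions serve as examples.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_N=(x_{ij})$ be a real symmetric random matrix and $f$ a function. Kernel methods and neural networks lead to the matrix $Y_N$ with off-diagonal entries $N^{-1/2}f(\sqrt N x_{ij})$ and zero diagonal, and one wants to read off its spectrum from that of $X_N$. A Gaussian equivalence principle says that $Y_N$ may be replaced, for this purpose, by a linear combination of $X_N$ and an independent GOE. Speicher and Wendel \cite{SW} found such a principle for orthogonally invariant matrices with a limit distribution of all orders. Their theorem concerns centered polynomials $f$ and the expected moments of $Y_N$. They left three points open: functions which are not polynomials, outliers and strong convergence, and asymptotic freeness of $Y_N$ from deterministic matrices.

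We treat all three. For $X_N$ of bounded norm, normalized to have variance one, we construct a linear model $\hat Y_N$ such that, with $g$ standard Gaussian,
\[
\max_{1\le k\le N}|\lambda_k(Y_N)-\lambda_k(\hat Y_N)|\to0\ \text{ in probability}
\iff \lim_{t\to\infty}t^4\,\PP(|f(g)|>t)=0 .
\]
This is Theorem \ref{thm:main}. The function need not be continuous, odd or centered, and the spectrum of $X_N$ need not converge. The model $\hat Y_N$ differs from that of \cite{SW} by a matrix of rank two. This correction is invisible in the moments, but it is needed here: it produces outliers, which depend on the fourth free cumulant of $X_N$. For the eigenvalue distribution alone, second moment conditions on $f$ and $X_N$ suffice (Theorem \ref{thm:bulk}).

The earlier results closest to ours are of two kinds.
\begin{enumerate}
\item The limiting eigenvalue distribution was found for inner product kernel matrices by Cheng and Singer \cite{CS} and by Do and Vu \cite{DV}, who allow rough kernels, and for rectangular models in \cite{PW,BP1}. For invariant and related ensembles there are, besides \cite{SW}, the cumulant calculations of Bernard and Hruza \cite{BH}, which also rest on expanding $f$ in powers.
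\item Extreme eigenvalues have been studied for models built from independent entries. Fan and Montanari \cite{FM} determined the norm of kernel matrices for regular odd $f$, and noticed that the second Hermite coefficient of $f$ contributes a term of rank two. For the rectangular case see \cite{BP2}. For Wigner matrices the role of the fourth moment goes back to Bai and Yin \cite{BY}, and the tail condition above is the one of Lee and Yin \cite{LY}.
\end{enumerate}
We know of no earlier result on the extreme eigenvalues of $Y_N$ for general invariant $X_N$.

Our proof does not use cumulants. Infinitesimal rotations, a device from Stein's method (see \cite{CM}), give an approximate Gaussian integration by parts formula for the non-linear part of $Y_N$. We then interpolate between this part and a Gaussian matrix, in the spirit of \cite{BBvH,BvH}. The main point is that the error in the formula is proportional to the number of eigenvalues near the place where we test the spectrum. It can therefore be absorbed by moving the test function slightly. Rough functions are handled by a separate norm estimate. We work with several matrices from the start, since this only costs an index.

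\section{Entries of orthogonally invariant random matrices}

We write $\tr=\frac1N\Tr$, and $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The entrywise product is $\circ$. For a matrix $T$, $\diag T$ is its diagonal part and $T^{\rm off}=T-\diag T$. For a vector $u$, $\diag u$ is the corresponding diagonal matrix. We put
\[
e=N^{-1/2}(1,\dots,1)^T,\qquad \Pi=ee^T .
\]
Fix $l\ge1$. Let $\gamma$ be the standard Gaussian measure on $\RR^l$, and call $F$ \emph{centered} if $\gamma(F):=\int F\,d\gamma=0$. Throughout, $Z$ is a GOE with $\EE Z_{ij}Z_{km}=(\delta_{ik}\delta_{jm}+\delta_{im}\delta_{jk})/N$, independent of everything else. The index $N$ is mostly omitted.

\begin{definition}
A \emph{standard ensemble} is a tuple $\bX=(X_1,\dots,X_l)$ with $X_r=OD_rO^T$, where $O$ is Haar distributed on $SO(N)$ and the $D_r$ are deterministic real symmetric matrices with $\tr D_r=0$ and $\tr(D_rD_s)=\delta_{rs}$. It is \emph{bounded} if $\|D_r\|\le R$ for all $r$ and $N$.
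\end{definition}

General invariant ensembles are reduced to this case in Section \ref{sec:general}. Put $\xi_{ij}=\sqrt N((X_1)_{ij},\dots,(X_l)_{ij})\in\RR^l$. For a Borel function $F:\RR^l\to\RR$ define the matrix $[F]$ by
\[
[F]_{ij}=\begin{cases}N^{-1/2}F(\xi_{ij}),&i\ne j,\\0,&i=j.\end{cases}
\]

An event is \emph{overwhelming} if its complement has probability $O(N^{-D})$ for every $D$. We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le N^\eps b$ is overwhelming for every $\eps>0$, uniformly in all indices and parameters. For matrices this refers to the operator norm. A function $\Phi$ of $(O,Z)$ is \emph{tame} if it is bounded by $(N+\|Z\|)^C$. For tame functions, bounds of this kind pass to expectations, up to $O(N^{-D})$. We write $\Lip\Phi\prec L$ if, for every $\eps>0$, $\Phi$ is $N^\eps L$-Lipschitz on some overwhelming set, with the Hilbert--Schmidt norm on both sides. Here $L$ is deterministic and $N^{-C}\le L\le N^C$.

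\begin{definition}
A tame matrix $T=T(O,Z)$ is \emph{$L$-regular} if $\|T\|\prec L$ and $\Lip T\prec L$.
\end{definition}

Multiplication by a $1$-regular matrix preserves $L$-regularity. The next proposition contains the facts about entries that we will use. Its proof is in Appendix \ref{app:entries}.

\begin{proposition}\label{prop:entries}
Let $\bX$ be a bounded standard ensemble, $M$ a non-commutative polynomial in $\bX$, and $F,F'$ polynomials on $\RR^l$, all with bounded degrees and coefficients. Let $T$ be $L$-regular.
\begin{enumerate}
\item If $\Phi$ is tame and $\Lip\Phi\prec L$, then $\Phi-\EE\Phi\prec LN^{-1/2}$ for scalar $\Phi$, and $\|\Phi-\EE\Phi\|\prec L$ for $N\times N$ matrices $\Phi$.
\item $M_{ij}=\delta_{ij}\tr M+O_\prec(N^{-1/2})$, and $\max_{i,j}|\xi_{ij}|\le\log N$ is overwhelming.
\item $[F]_{ij}\prec N^{-1/2}$, $\Lip[F]\prec1$, and $[F]=\sqrt N\gamma(F)\Pi+O_\prec(1)$.
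\item $N^{-1/2}\sum_i[F]_{ji}T_{ii}=\gamma(F)\tr T+O_\prec(LN^{-1/2})$.
\end{enumerate}
Assume now that $F$ and $F'$ are centered, and put
\[
c(M,F,F')=\sum_{t,u=1}^l\gamma(\partial_tF)\gamma(\partial_uF')\big(\tr(MX_uX_t)-\delta_{tu}\tr M\big).
\]
\begin{enumerate}\setcounter{enumi}{4}
\item $\sum_{i\ne m}[F]_{ji}M_{im}[F']_{mj}T_{mi}\prec LN^{-1/2}$.
\item $M^{\rm off}\circ([F](\diag T)[F'])=c(M,F,F')\tr(T)\,\Pi+O_\prec(LN^{-1/2})$. If $\tr M=0$, then also $[F]\circ(MX_s)=c(M,F,x_s)\Pi+O_\prec(N^{-1/2})$.
\item $\sup_{|u|\le1}\sum_{i\ne m}([F](\diag u)X_s)_{im}^4\prec N^{-3/2}$.
\end{enumerate}
\end{proposition}

\section{Application of non-linear functions}

Let $f\in L^2(\gamma)$ and $Y=[f]$. The parameters of the linear model are
\begin{gather*}
\theta_0=\gamma(f),\qquad\theta_r=\gamma(x_rf),\qquad
\theta=\Big(\gamma(f^2)-\sum_{r=0}^l\theta_r^2\Big)^{1/2},\\
\beta_{rs}=\tfrac12\gamma\big((x_rx_s-\delta_{rs})f\big),\qquad
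Q=\sum_{r,s}\beta_{rs}(X_rX_s-\delta_{rs}I),\qquad
\tau=2\tr Q^2-2\|\beta\|_2^2 .
\end{gather*}
The matrix $Q$ is symmetric and traceless, and $\tau$ is deterministic. Since $2\|\beta\|_2^2$ is the squared norm of the quadratic Hermite component of $f$, we have $\theta^2+\tau\ge0$. For $l=1$ we get $\tau=2\beta^2\kappa_4$, where $\kappa_4=\tr X^4-2$ is the fourth free cumulant of $X$. We define
\[
\rho=\sqrt{\theta^2+\tau}-\theta,\qquad \hat Z=\theta Z+\rho(\Pi Z+Z\Pi),
\]
and the \emph{Gaussian equivalent}
\[
\hat Y=\sqrt N\theta_0\Pi+\sum_{r=1}^l\theta_rX_r+\hat Z .
\]
We write $Y^\circ=Y-\sqrt N\theta_0\Pi$ and $\hat Y^\circ=\hat Y-\sqrt N\theta_0\Pi$. For Hermitian matrices with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ put
\[
d(B,B')=\max_k|\lambda_k(B)-\lambda_k(B')| .
\]
We allow $f=f_N$ to depend on $N$; the parameters are then those of $f_N$.

\begin{assumption}\label{ass:tail}
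The functions $f_N$ converge in $L^2(\gamma)$, and
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}\ \sup_N\ t^4\,\gamma(|f_N|>t)=0 .
\end{equation}
\end{assumption}

Any fixed $f\in L^4(\gamma)$ satisfies this. In what follows, $\bA$ is a finite tuple of deterministic complex matrices with norms bounded uniformly in $N$, and $P$ is a self-adjoint non-commutative $*$-polynomial.

\begin{theorem}\label{thm:main}
Let $\bX$ be a bounded standard ensemble.
\begin{enumerate}
\item Under Assumption \ref{ass:tail}, $d\big(P(\bX,Y^\circ,\bA),P(\bX,\hat Y^\circ,\bA)\big)\to0$ in probability, for all $P$ and $\bA$. For a fixed polynomial $f$ this distance is $O_\prec(N^{-1/12})$.
\item Under Assumption \ref{ass:tail}, $d(Y,\hat Y)\to0$ in probability.
\item If a fixed $f\in L^2(\gamma)$ violates \eqref{eq:tail}, then neither $d(Y,\hat Y)$ nor $d(Y^\circ,\hat Y^\circ)$ tends to zero in probability.
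\end{enumerate}
\end{theorem}

In the rest of this section $f$ is a fixed polynomial. Put $w=f-\theta_0-\sum_r\theta_rx_r$ and $W=[w]$. By Proposition \ref{prop:entries}, $W$ is $1$-regular and
\begin{equation}\label{eq:split}
Y^\circ=\sum_r\theta_rX_r+W+O_\prec(N^{-1/2}).
\end{equation}
Let $v$ be obtained from $w$ by dividing its Hermite component of degree $n$ by $n$, and put $h_r=\partial_rv$. Then $w=\sum_r(x_rh_r-\partial_rh_r)$. The functions $h_r$ and $\partial_sw$ are centered, and Gaussian integration by parts gives
\begin{equation}\label{eq:hermite}
\gamma(\partial_th_r)=\gamma(x_th_r)=\beta_{rt},\quad
\gamma(\partial_u\partial_sw)=\gamma(x_u\partial_sw)=2\beta_{su},\quad
\sum_r\gamma(h_r\partial_rw)=\theta^2 .
\end{equation}
The matrices $H_r=[h_r]$ and $G_s=[\partial_sw]$ are thus $1$-regular.

Let $E_{jk}$ be the matrix units, and let $\partial_{jk}$ be the derivative at $t=0$ along $O\mapsto\exp(t(E_{jk}-E_{kj}))O$. Haar invariance gives $\EE\,\partial_{jk}\Phi=0$ for smooth $\Phi$. We have
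\begin{align}
\partial_{jk}X_s&=E_{jk}X_s-E_{kj}X_s-X_sE_{jk}+X_sE_{kj},\label{eq:dX}\\
\partial_{jk}W&=\sqrt N\sum_{s,m}\big\{(G_s)_{jm}(X_s)_{km}(E_{jm}+E_{mj})-(G_s)_{km}(X_s)_{jm}(E_{km}+E_{mk})\big\}.\label{eq:dW}
\end{align}
For $V\in\{X_1,\dots,X_l,W\}$ and matrices $S,T$ define
\[
\cB_V(S,T)=N^{-1/2}\sum_{r,i,j,k}(H_r)_{ij}(X_r)_{ik}\big(S(\partial_{jk}V)T\big)_{ji}
+N^{-3/2}\sum_{i,j,k}Q_{ik}\big(S(\partial_{ik}V)T\big)_{ji}.
\]
For deterministic $S,T$ put $\cB_Z(S,T)=\EE\Tr(\hat ZS\hat ZT)$. This is a deterministic bilinear form, which we will also evaluate at random matrices. Finally, let
\[
\Gamma(S,T)=\theta^2\Tr S\,\tr T+\tau\big(\Tr(\Pi S)\tr T+\tr S\,\Tr(\Pi T)\big).
\]

\begin{proposition}\label{prop:ibp}
\begin{enumerate}
\item There is a tame matrix $\Delta=O_\prec(N^{-1/2})$ such that, for every tame matrix $M$ which is smooth in $O$ with tame derivatives,
\[
\EE\Tr(WM)=\EE\Big\{\Tr(\Delta M)+\frac1{\sqrt N}\sum_{r,i,j,k}(H_r)_{ij}(X_r)_{ik}\,\partial_{jk}M_{ji}
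+\frac1{N^{3/2}}\sum_{i,j,k}Q_{ik}\,\partial_{ik}M_{ji}\Big\}.
\]
\item Let one of $S,T$ be $L$-regular. Then the suprema of
\[
|\cB_{X_s}(S,T)|,\qquad|\cB_W(S,T)-\Gamma(S,T)|,\qquad|\cB_Z(S,T)-\Gamma(S,T)|
\]
over all choices of the other matrix with trace norm at most one are $O_\prec(LN^{-1/4})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For distinct $i,j,k$ we have $\partial_{jk}\xi_{ij}=\xi_{ik}$ and $\partial_{jk}\xi_{ik}=-\xi_{ij}$. All $\xi_{ab}$, including the diagonal ones, are $O_\prec(1)$. So for $i\ne j$, with $h=(h_1,\dots,h_l)$,
\[
\frac1N\sum_k\partial_{jk}\big(h(\xi_{ij})\cdot\xi_{ik}\big)
=\sum_{r,s}\partial_sh_r(\xi_{ij})(X_rX_s)_{ii}-h(\xi_{ij})\cdot\xi_{ij}+O_\prec(N^{-1}).
\]
Using $w=x\cdot h-\operatorname{div}h$ and dividing by $\sqrt N$, we get for all $i,j$
\[
W_{ij}=-\frac1{\sqrt N}\sum_{r,k}\partial_{jk}\big((H_r)_{ij}(X_r)_{ik}\big)
+\sum_{r,s}\big((X_rX_s)_{ii}-\delta_{rs}\big)[\partial_sh_r]_{ij}+O_\prec(N^{-3/2}).
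\]
The last term forms a matrix of norm $O_\prec(N^{-1/2})$. By Proposition \ref{prop:entries}(2),(3) and \eqref{eq:hermite}, the middle term equals $N^{-1/2}Q_{ii}$, up to a matrix of the same size. Moreover $\partial_{ik}Q_{ik}=Q_{kk}-Q_{ii}$ and $\Tr Q=0$, so $Q_{ii}=-N^{-1}\sum_k\partial_{ik}Q_{ik}$. Now multiply by $M_{ji}$, sum, and integrate by parts.

(2) By bilinearity we may take $S,T$ real. We call it \emph{case I} if $T$ is regular and $\|S\|_1\le1$, and \emph{case II} if $S$ is regular and $\|T\|_1\le1$. We write $\approx$ for equality up to $O_\prec(LN^{-1/4})$, uniformly in the second matrix. In both cases
\begin{equation}\label{eq:HS}
N^{-1}\|S\|_2\|T\|_2\prec LN^{-1/2}.
\end{equation}
Also $\tr S\,\Tr(\Pi T)\approx0$ in case I, and $\Tr(\Pi S)\tr T\approx0$ in case II.

\emph{The Gaussian form.} We use $\EE\Tr(ZSZT)=N^{-1}(\Tr S\Tr T+\Tr(S^TT))$ and expand $\hat Z$. The terms with a transpose, and the term $2\rho^2N^{-1}\Tr(\Pi S)\Tr(\Pi T)$, are bounded by a constant times \eqref{eq:HS}. What remains is $\Gamma(S,T)$, because $2\theta\rho+\rho^2=\tau$.

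\emph{The form $\cB_{X_s}$.} Insert \eqref{eq:dX}. The first sum in $\cB_{X_s}$ becomes a sum of terms of the two types
\[
N^{-1/2}\sum_{i,j}(H_r)_{ij}S'_{jj}T'_{ii}\qquad\text{and}\qquad N^{-1/2}\sum_{i,j}(H_r)_{ij}S'_{ji}T'_{ji},
\]
where $S',T'$ are products of $S,T$ with matrices from $\bX$. The first type is $\approx0$ by Proposition \ref{prop:entries}(4), applied to the regular factor, since $h_r$ is centered. The second is dominated by \eqref{eq:HS}. Put $y=S^Te$, so that $|y|\le\|S\|_2$. The second sum in $\cB_V$ is
\begin{equation}\label{eq:second}
N^{-1}\sum_{i,k}Q_{ik}\big(y^T(\partial_{ik}V)T\big)_i .
\end{equation}
For $V=X_s$ it consists of four terms $N^{-1}\sum_i(Uy)_i(U'T)_{ii}$ with bounded $U,U'$. These are again dominated by \eqref{eq:HS}.

\emph{The second sum in $\cB_W$.} By \eqref{eq:dW}, the expression \eqref{eq:second} for $V=W$ is
\begin{multline*}
N^{-1/2}\sum_{s,i,m}\Big\{(G_s\circ QX_s)_{im}\,(y_mT_{ii}+y_iT_{mi})\\
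-(Q(\diag y)G_s)_{im}(X_s)_{im}T_{mi}-(X_s(\diag y)G_s)_{im}Q_{im}T_{mi}\Big\}.
\end{multline*}
All entries of $X_s$ and $Q$ are $O_\prec(N^{-1/2})$, and those of $G_s\circ QX_s$ are $O_\prec(N^{-1})$. By Cauchy--Schwarz, all terms except the one with $y_mT_{ii}$ are $O_\prec(N^{-1}|y|\,\|T\|_2)$. Proposition \ref{prop:entries}(6) and \eqref{eq:hermite} give $\sum_sG_s\circ QX_s=2\tr(Q^2)\Pi+O_\prec(N^{-1/2})$. Hence the second sum in $\cB_W$ is
\begin{equation}\label{eq:Qpart}
\approx2\tr(Q^2)\Tr(\Pi S)\tr T .
\end{equation}

\emph{The first sum in $\cB_W$.} By \eqref{eq:dW} it equals $\sum_{r,s}(I_1+I_2-I_3-I_4)$, where, with $H=H_r$ and $G=G_s$,
\begin{align*}
I_1&=\sum_{i,j,m}H_{ij}G_{jm}(X_rX_s)_{im}S_{jj}T_{mi},&
I_3&=\sum_{i,j,k,m}H_{ij}(X_r)_{ik}G_{km}(X_s)_{jm}S_{jk}T_{mi},\\
I_2&=\sum_{i,j,m}H_{ij}G_{jm}(X_rX_s)_{im}S_{jm}T_{ji},&
I_4&=\sum_{i,j,k,m}H_{ij}(X_r)_{ik}G_{km}(X_s)_{jm}S_{jm}T_{ki}.
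\end{align*}
For fixed $j$, the summand of $I_2$ is the bilinear form of $X_rX_s$ at the vectors $(H_{ij}T_{ji})_i$ and $(G_{jm}S_{jm})_m$. Further, $I_4=\Tr\big(H(X_s\circ S)G(X_r\circ T)\big)$. So both are dominated by \eqref{eq:HS}.

Consider $I_1$ in case I, and fix $j$. The terms with $i\ne m$ are negligible by Proposition \ref{prop:entries}(5). Since $H\circ G=N^{-1/2}[h_r\partial_sw]$, parts (2) and (4) evaluate the terms with $i=m$. As $\sum_j|S_{jj}|\le1$, we obtain from \eqref{eq:hermite}
\[
\sum_{r,s}I_1\approx\theta^2\Tr S\,\tr T\qquad\text{(case I)}.
\]
In case II we write $I_1=\Tr\big(\{(X_rX_s)\circ(H(\diag S)G)\}T\big)$. The diagonal of the matrix in braces is evaluated by parts (2) and (4), and its off-diagonal part by (6). By \eqref{eq:hermite},
\[
\sum_{r,s}c(X_rX_s,h_r,\partial_sw)=2\tr\big((Q+(\Tr\beta)I)^2\big)-2\|\beta\|_2^2=\tau+2(\Tr\beta)^2 .
\]
Therefore
\[
\sum_{r,s}I_1\approx\theta^2\Tr S\,\tr T+\big(\tau+2(\Tr\beta)^2\big)\tr S\,\Tr(\Pi T)\qquad\text{(case II)}.
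\]

Consider $I_3$ in case I. By convexity we may take $S=uv^T$ with unit vectors $u,v$. The terms with $i\ne m$ give
\[
\sum_{i\ne m}T_{mi}\,(H(\diag u)X_s)_{im}\,(X_r(\diag v)G)_{im}\prec\|T\|_2N^{-3/4}\prec LN^{-1/4},
\]
by H\"older's inequality and Proposition \ref{prop:entries}(7). The terms with $i=m$ give $u^T(H\circ X_s)(\diag T)(X_r\circ G)v$. By part (3) and \eqref{eq:hermite}, we have $H_r\circ X_s=\beta_{rs}\Pi+O_\prec(N^{-1/2})$ and $X_r\circ G_s=2\beta_{rs}\Pi+O_\prec(N^{-1/2})$. Hence
\[
\sum_{r,s}I_3\approx2\|\beta\|_2^2\Tr(\Pi S)\tr T\qquad\text{(case I)}.
\]
In case II we take $T$ of rank one. The same argument removes the terms with $j\ne k$. Those with $j=k$ give $\Tr\big((H\circ X_r)(\diag S)(G\circ X_s)T\big)$, and so
\[
\sum_{r,s}I_3\approx2(\Tr\beta)^2\tr S\,\Tr(\Pi T)\qquad\text{(case II)}.
\]
Together with \eqref{eq:Qpart}, this gives $\cB_W(S,T)\approx\Gamma(S,T)$ in both cases.
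\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) for polynomials]
By \eqref{eq:split} and Weyl's inequality it suffices, after changing $P$, to compare the endpoints of
\[
P_\alpha=P(\bX,W_\alpha,\bA),\qquad W_\alpha=\sin\alpha\,W+\cos\alpha\,\hat Z,\qquad0\le\alpha\le\pi/2 .
\]
All monomials in $\bX,W_\alpha,\bA,\bA^*$ are $1$-regular. Put $\eta=N^{-1/12}$ and
\[
\psi(x)=\frac1{\pi\eta\cosh(x/\eta)},\qquad\varphi(x)=\int_{-\infty}^x\psi(t)\,dt .
\]
Thus $\varphi$ increases from $0$ to $1$. The reason for this choice is the identity
\begin{equation}\label{eq:sech}
\frac{\psi(\lambda)-\psi(\mu)}{\lambda-\mu}=\big(\psi(\lambda)+\psi(\mu)\big)k(\lambda,\mu),\qquad
k(\lambda,\mu)=-\frac{\tanh\frac{\lambda+\mu}{2\eta}\,\tanh\frac{\lambda-\mu}{2\eta}}{\lambda-\mu}.
\end{equation}
The kernel $k$ is symmetric, bounded by $\eta^{-1}$, and $C\eta^{-2}$-Lipschitz.

Let $|x|\le\sqrt N$ and $|\omega|\le1$. Put $K=P_\alpha-x-\omega\alpha$ and $\Phi(\alpha)=\EE\Tr\varphi(K)$. Then
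\begin{equation}\label{eq:deriv}
\Phi'(\alpha)+\omega\,\EE\Tr\psi(K)=\cos\alpha\,\EE\Tr(WM)-\sin\alpha\,\EE\Tr(\hat ZM),
\end{equation}
where $M$ is a finite sum of terms $U\psi(K)U'$. Here and below, $U,U'$ denote monomials with bounded coefficients. Write $K=\sum_a\mu_ap_a$ with rank one projections $p_a$. By \eqref{eq:sech} and the Daleckii--Krein formula, the derivative of $\psi$ at $K$ in a direction $E$ is
\[
\sum_a\psi(\mu_a)\big(p_aE\,k(\mu_a,K)+k(\mu_a,K)\,Ep_a\big).
\]
Consequently, the derivative of $M$ with respect to any one of $X_1,\dots,X_l,W_\alpha$, in a direction $E$, has the form
\[
\sum_a\psi(\mu_a)\sum_{n\le C}S_{a,n}ET_{a,n}.
\]
In each pair $(S_{a,n},T_{a,n})$ one factor is $Up_aU'$, of trace norm $O_\prec(1)$. The other is a monomial or has the form $Uk(\mu_a,K)U'$.

A Lipschitz function of a Hermitian matrix is Lipschitz in the Hilbert--Schmidt norm, with the same constant. So $Uk(\mu,K)U'$ is $\eta^{-2}$-regular for each fixed $\mu$. Since $\|K\|\le N$ is overwhelming, a union bound over a grid of mesh $N^{-C}$ in $[-N,N]$ shows that Proposition \ref{prop:ibp}(2) holds simultaneously for all $\mu=\mu_a$.

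We now apply Proposition \ref{prop:ibp}(1) to the first term on the right of \eqref{eq:deriv}, and Gaussian integration by parts to the second. The derivatives with respect to $W_\alpha$ contribute
\[
\sin\alpha\cos\alpha\ \EE\sum_{a,n}\psi(\mu_a)\,(\cB_W-\cB_Z)(S_{a,n},T_{a,n}).
\]
The derivatives with respect to $X_s$ contribute analogous sums of $\cB_{X_s}$. Finally, $\Tr(\Delta M)\prec N^{-1/2}\Tr\psi(K)$. Since $\eta^{-2}N^{-1/4}=\eta$, we obtain for all $\eps,D>0$ and large $N$
\[
\big|\Phi'(\alpha)+\omega\,\EE\Tr\psi(K)\big|\le N^\eps\eta\ \EE\Tr\psi(K)+N^{-D}.
\]
Take $\eps<1/12$ and $\omega=N^\eps\eta$. Then $\Phi'\le N^{-D}$, and hence
\begin{equation}\label{eq:count}
\EE\Tr\varphi(P_{\pi/2}-x-\tfrac\pi2\omega)\le\EE\Tr\varphi(P_0-x)+o(1).
\end{equation}

Let $m_k(\alpha)=\EE\lambda_k(P_\alpha)$. By Proposition \ref{prop:entries}(1), $\lambda_k(P_\alpha)-m_k(\alpha)\prec N^{-1/2}$. Suppose that $m_k(\pi/2)>m_k(0)+4\omega$, and take $x=m_k(0)+\omega$. Both $\varphi(-\omega/2)$ and $1-\varphi(\omega/2)$ are at most $\exp(-N^\eps/2)$. So the right side of \eqref{eq:count} is at most $k-1+o(1)$, while the left side is at least $k-o(1)$. This is impossible for large $N$, uniformly in $k$. The choice $\omega=-N^\eps\eta$ gives $\Phi'\ge-N^{-D}$, and excludes $m_k(0)>m_k(\pi/2)+4N^\eps\eta$ in the same way. Thus $d(P_{\pi/2},P_0)\prec\eta$.
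\end{proof}

\section{Gaussian equivalence principle for general functions}

To pass to general functions we need to know that $[F]$ has small operator norm when $F$ is small in $L^2(\gamma)$. The following is proved in Appendix \ref{app:norm}. Let $\mathbb B=\{x\in\RR^l:|x|\le\log N\}$.

\begin{proposition}\label{prop:norm}
Let $\bX$ be a bounded standard ensemble.
\begin{enumerate}
\item Let $\{i,j\}\ne\{k,m\}$ be two pairs of distinct indices. For every $D$, all large $N$ and all Borel sets $B\subset\mathbb B$,
\[
\tfrac13\gamma(B)\le\PP(\xi_{ij}\in B)\le2\gamma(B)+N^{-D},\qquad
\PP(\xi_{ij}\in B,\ \xi_{km}\in B)\le4\gamma(B)^2+N^{-D}.
\]
\item Let $\sigma>0$, and let $F_N$ be centered functions which satisfy \eqref{eq:tail} and $\gamma(F_N^2)\le\sigma^2$. Then $\limsup_N\EE\min(\|[F_N]\|,1)\le C\sigma$, where $C$ depends only on $l$ and $R$.
\end{enumerate}
\end{proposition}

\begin{proof}[Continuation of the proof of Theorem \ref{thm:main}]
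(1) Given $0<\sigma<1$, choose a polynomial $p$ with $\|f_N-p\|_{L^2(\gamma)}\le\sigma$ for large $N$. Proposition \ref{prop:norm}(2) applies to $F_N=f_N-p-\gamma(f_N-p)$, and $Y^\circ(f_N)-Y^\circ(p)=[F_N]+O(N^{-1/2})$. The $\theta_r$ are linear in $f$, while $\theta$ and $\sqrt{\theta^2+\tau}$ are seminorms of $f$. All are bounded by $C\|f\|_{L^2(\gamma)}$. Hence
\[
\|\hat Y^\circ(f_N)-\hat Y^\circ(p)\|\le C\sigma(1+\|Z\|).
\]
By the polynomial case, $\|Y^\circ(p)\|$ is bounded by a constant independent of $\sigma$, with probability tending to one. The claim follows from the polynomial case and Weyl's inequality, by letting $N\to\infty$ and then $\sigma\to0$.

(2) By (1) there is a constant $b$ with $\|Y^\circ\|,\|\hat Y^\circ\|\le b$ with probability tending to one. Let $B$ be Hermitian, $\|B\|\le b$ and $|t|\ge4b$. Deleting the off-diagonal blocks of $B+t\Pi$ with respect to $\RR e\oplus e^\perp$ changes its ordered eigenvalues by at most $2b^2/|t|$. This is the standard bound by the squared norm of the block divided by the spectral gap \cite{LL}. So if $t'$ is the point of $[-t_0,t_0]$ closest to $\sqrt N\theta_0$, where $t_0\ge4b$, then
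\[
d(Y,\hat Y)\le d(Y^\circ+t'\Pi,\hat Y^\circ+t'\Pi)+8b^2/t_0 .
\]
Apply (1) with $\bA=t'\Pi$, and let $t_0\to\infty$.

(3) Choose $b$ such that $\|\hat Y^\circ\|\le b-1$ with probability tending to one. Since \eqref{eq:tail} fails, there is $c>0$ such that $B=\{|f|>b\sqrt N\}\cap\mathbb B$ has $\gamma(B)\ge cN^{-2}$ for infinitely many $N$. Let $n$ be the number of pairs $i<j$ with $\xi_{ij}\in B$. For these $N$, Proposition \ref{prop:norm}(1) shows that $\EE n$ is bounded below and that $\EE n^2\le C'(\EE n)^2$. Hence $\PP(n\ge1)\ge1/C'$.

If $n\ge1$, a $2\times2$ principal submatrix shows that $\lambda_1(Y)>b$, $\lambda_N(Y)<-b$ and $\|Y^\circ\|\ge b-o(1)$. On the other hand, $\lambda_N(\hat Y)\ge-\|\hat Y^\circ\|$ if $\theta_0\ge0$, and $\lambda_1(\hat Y)\le\|\hat Y^\circ\|$ if $\theta_0\le0$.
\end{proof}

For the eigenvalue distribution, the tail condition and the correction of rank two are not needed. Let $\gamma_\kappa$ be the Gaussian measure with covariance $\kappa I$.

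\begin{theorem}\label{thm:bulk}
Let $\bX$ be a standard ensemble, and assume one of the following.
\begin{enumerate}
\item[(a)] $\bX$ is bounded and $f_N$ converges in $L^2(\gamma)$.
\item[(b)] $\lim_{R\to\infty}\sup_N\tr\big(D_r^21_{|D_r|>R}\big)=0$ for all $r$, and $f_N$ converges in $L^2(\gamma_\kappa)$ for some $\kappa>1$.
\end{enumerate}
Then, for all $P$ and $\bA$, the L\'evy distance between the empirical eigenvalue distributions of $P(\bX,Y,\bA)$ and $P(\bX,\sum_r\theta_rX_r+\theta Z,\bA)$ tends to zero in probability.
\end{theorem}

\begin{proof}
Call a matrix \emph{$\eps$-small} if it is the sum of a matrix of rank at most $\eps N$ and a matrix of norm at most $\eps$. This holds for $B$ if $\tr B^*B\le\eps^3$. Hermitian matrices with $\eps$-small difference have eigenvalue distributions at L\'evy distance at most $2\eps$. Moreover, if $\tr B^*B\le b$, then $B$ has norm at most $\sqrt{b/\eps}$ after a change of rank at most $\eps N$. By telescoping, a fixed polynomial of such matrices changes by an arbitrarily small matrix when its arguments change by sufficiently small ones. It therefore suffices to approximate in this sense.

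In case (b), truncate the $D_r$ at a level $R$, and then center and orthonormalize them. This gives a bounded standard ensemble $\bX'$, with the same $O$, such that $\tr(X_r-X_r')^2\to0$ as $R\to\infty$, uniformly in $N$. In case (a) put $\bX'=\bX$.

Given the $i$-th row of $O$, each $\xi_{ij}$ with $j\ne i$ is a linear image of a uniform vector on a sphere, with covariance matrix
\[
C_i=\tfrac N{N-1}\big((X_rX_s)_{ii}-(X_r)_{ii}(X_s)_{ii}\big)_{r,s}.
\]
We have $C_i\to I$ in probability. For $\bX'$ this is Proposition \ref{prop:entries}(2), and it passes to $\bX$ by Cauchy--Schwarz. Call $i$ \emph{good} if $\|C_i-I\|\le N^{-1/3}$ in case (a), and if $\frac12I\le C_i\le\kappa I$ in case (b). The expected number of other rows is $o(N)$.

For good $i$, the density bounds at the beginning of Appendix \ref{app:norm} show that the conditional law of $\xi_{ij}$ is at most $2\gamma$ on $\mathbb B$ in case (a), and at most $C\gamma_\kappa$ everywhere in case (b). In case (a), all $\xi_{ij}$ lie in $\mathbb B$ with probability tending to one. Hence, after deleting $o(N)$ rows and outside an event of probability $o(1)$, $\tr[F]^T[F]$ has expectation at most $C\|F\|^2$. Here the norm is that of the respective space $L^2$.

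We may thus replace $f_N$ by a fixed compactly supported Lipschitz function $p$ close to its limit. We may then replace $\bX$ by $\bX'$, since this changes $[p]$ by at most $\Lip(p)\sum_r\|X_r-X'_r\|_2$ in the Hilbert--Schmidt norm. Both replacements also change the linear model by a small matrix. Theorem \ref{thm:main}(1) applies to $p$ and $\bX'$, and the matrices $Y-Y^\circ$ and $\hat Z-\theta Z$ have rank at most two.
\end{proof}

\begin{remark}
The condition on the $D_r$ in (b) cannot be dropped. Take $l=1$, $D=\sqrt{N/2}\,\diag(1,-1,0,\dots,0)$ and $f(x)=x^2-1$. Then $Y$ is the sum of a matrix of bounded rank and a diagonal matrix tending to zero. Its eigenvalue distribution tends to $\delta_0$, although $\theta^2=2$.
\end{remark}

\section{Extension to general ensembles with correlation}\label{sec:general}

Now let $X_1,\dots,X_l$ be any real symmetric random matrices whose joint law is invariant under simultaneous orthogonal conjugation. Assume that
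\[
C_N=\big(\tr(X_rX_s)-\tr X_r\tr X_s\big)_{r,s}
\]
converges in probability to a deterministic positive definite matrix $C_\infty$. Let $Y$ be obtained by applying $f$ to the entries as before. Put
\[
\tilde X_r=\sum_s(C_N^{-1/2})_{rs}(X_s-(\tr X_s)I),\qquad f_N(x)=f(C_N^{1/2}x),
\]
and form the linear model from $\tilde\bX$ and $f_N$. Let $g_\kappa$ be a centered Gaussian vector with covariance $\kappa C_\infty$, for some $\kappa>1$.

\begin{corollary}\label{cor:general}
\begin{enumerate}
\item If the $\|X_r\|$ are bounded in probability and $t^4\PP(|f(g_\kappa)|>t)\to0$, then the convergence statements of Theorem \ref{thm:main}(1),(2) hold.
\item Suppose that $\EE f(g_\kappa)^2<\infty$, and that the $\tr u(|X_r|)$ are bounded in probability for some $u\ge0$ with $u(x)/x^2\to\infty$. Then the conclusion of Theorem \ref{thm:bulk} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Conjugate by an independent Haar matrix in $SO(N)$, which does not change the law, and condition on the original matrices. Then $\tilde\bX$ is a standard ensemble, and $Y$ is the matrix $[f_N]$ formed from it. Fix $1<\kappa'<\kappa$. For $C_N$ close to $C_\infty$, the Gaussian laws with covariances $C_N$ and $\kappa'C_N$ are bounded by a constant times the law of $g_\kappa$. This gives \eqref{eq:tail} in (1). Approximating $f$ by continuous functions with compact support, it also shows that $f_N$ converges in $L^2(\gamma)$ and $L^2(\gamma_{\kappa'})$ whenever $C_N\to C_\infty$.

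Our theorems hold for every admissible deterministic sequence. They therefore hold uniformly on the events where the $\|X_r\|$, respectively the $\tr u(|X_r|)$, are at most $b$ and $\|C_N-C_\infty\|\le\delta_N$, for any $b$ and any $\delta_N\to0$. These events can be chosen with probability arbitrarily close to one.
\end{proof}

Part (2), with $u(x)=x^4$, covers all non-degenerate ensembles considered in \cite{SW} and all measurable $f$ of polynomial growth. For such $f$ with derivatives of polynomial growth, the linear part of the model is $\sum_r\EE[\partial_rf(g)](X_r-(\tr X_r)I)$, where $g$ has covariance $C_N$. These are the coefficients of \cite{SW}. The centering of $X_r$ is needed because $\tr Y=0$.

\section{Freeness and outliers}

We return to a bounded standard ensemble and a fixed $f\in L^2(\gamma)$. We use two known facts. First, if $\bX$ and $\bA$ converge in $*$-distribution, then $\bX$, $Z$ and $\bA$ are asymptotically free \cite{CSn,MS}. Second, if a tuple of deterministic matrices converges strongly, that is, in $*$-distribution and in the norms of all polynomials, then it does so almost surely jointly with $Z$, and the limit of $Z$ is a free semicircular element \cite[Section 4]{FSW}.

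\begin{corollary}\label{cor:free}
Let $\bX$ and $\bA$ converge in $*$-distribution to $\mathbf x$ and $\mathbf a$. Take $\mathbf x$, $\mathbf a$ and a standard semicircular element $s$ to be free, and put $y=\sum_r\theta_rx_r+\theta s$.
\begin{enumerate}
\item The eigenvalue distribution of $P(\bX,Y,\bA)$ converges weakly, in probability, to the distribution of $P(\mathbf x,y,\mathbf a)$. In this sense $(\bX,Y)$ is asymptotically free from $\bA$.
\item Suppose also that $f$ satisfies \eqref{eq:tail}, that $\tau\to0$, and that $(\bX,\bA)$ converges strongly in probability. Then $(\bX,Y^\circ,\bA)$ converges strongly in probability to $(\mathbf x,y,\mathbf a)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:bulk} and the first fact. In (2) we have $\rho\to0$. Apply Theorem \ref{thm:main}(1) and the second fact, the latter conditionally on $\bX$ along subsequences on which $(\bX,\bA)$ converges almost surely.
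\end{proof}

The condition $\tau\to0$ holds, for example, for all odd $f$. In general the outliers are as follows.

\begin{corollary}\label{cor:outliers}
Let $f$ satisfy \eqref{eq:tail}, and let $\tau\to\tau_\infty$. Assume that the eigenvalue distribution of $\sum_r\theta_rX_r$ converges to $\mu$, and that all its eigenvalues are at distance $o(1)$ from $\supp\mu$. Let $\nu$ be the free convolution of $\mu$ with the semicircle law of variance $\theta^2$, and let $G(z)=\int(z-x)^{-1}d\nu(x)$. Then the eigenvalue distribution of $Y$ converges to $\nu$, and the following holds in probability.
\begin{enumerate}
\item If $\theta_0=0$, then $\|Y\|$ is bounded, and the eigenvalues of $Y$ away from $\supp\nu$ converge to the solutions $z\in\RR\setminus\supp\nu$ of $\tau_\infty G(z)^2=1$, one to each.
\item If $\theta_0\ne0$, then one eigenvalue is $\sqrt N\theta_0+o(1)$. The others are bounded, and those away from $\supp\nu$ converge to the zeros of $G$ in $\RR\setminus\supp\nu$, one to each.
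\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(2) it suffices to consider $\hat Y$, for which we use the determinant method of \cite{BGN}. The matrix $B=\sum_r\theta_rX_r+\theta Z$ converges strongly to an element with law $\nu$, by the second fact above. With $t=\sqrt N\theta_0$ and $b=Ze$ we have
\[
\hat Y=B+t\,ee^T+\rho(eb^T+be^T).
\]
Let $\mathcal R=(z-B)^{-1}$. The pair $(B,Z)$ is rotationally invariant, so $e$ may be replaced by an independent uniform unit vector. Hence $e^T\mathcal Re$, $e^T\mathcal Rb$ and $b^T\mathcal Rb$ are asymptotic to $\tr\mathcal R$, $\tr(\mathcal RZ)$ and $\tr(Z\mathcal RZ)$. For non-real $z$, Gaussian integration by parts and concentration give the limits $G$, $\theta G^2$ and $G+\theta^2G^3$. By Vitali's theorem the convergence is locally uniform off $\supp\nu$.

Away from the spectrum of $B$, the eigenvalues of $\hat Y$ are the zeros, with multiplicity, of the $2\times2$ determinant
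\[
\frac{\det(z-\hat Y)}{\det(z-B)}=1-t\,(G+o(1))-(2\theta\rho+\rho^2)G^2+o(1).
\]
For $t=0$ this tends to $1-\tau_\infty G^2$. For $|t|\to\infty$ it tends to $-G$ after division by $t$. These limits have only simple real zeros, since $G'<0$ on $\RR\setminus\supp\nu$. Hurwitz's theorem concludes the argument. The statements on the large eigenvalue and on boundedness follow from the block estimate in the proof of Theorem \ref{thm:main}(2), as $e^T\hat Y^\circ e\to0$.
\end{proof}

\section{Examples: the ReLU, modulus and maximum functions}

For $l=1$ and $f(x)=\max(0,x)$ we find
\[
\theta_0=\frac1{\sqrt{2\pi}},\qquad\theta_1=\frac12,\qquad\theta^2=\frac14-\frac1{2\pi},\qquad\tau=\frac{\kappa_4}{4\pi}.
\]
Corollary \ref{cor:general} applies to this function, and to $f(x_1,x_2)=\max(x_1,x_2)$, for the polynomials in independent GOE matrices used in \cite{SW}. This proves the equivalences which were observed there numerically, with the input matrices centered. For the maximum of two uncorrelated matrices of variance one we have $\theta_0\to1/\sqrt\pi$. At $N=5000$ this gives $\sqrt N\theta_0\approx39.9$, in agreement with the isolated eigenvalue near $40$ reported in \cite{SW}.

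The function $f(x)=|x|-\sqrt{2/\pi}$ shows that the term with $\rho$ is necessary. Here
\[
\theta_0=\theta_1=0,\qquad\theta^2=1-\frac2\pi,\qquad\tau=\frac{\tr X^4-2}\pi .
\]
The limiting eigenvalue distribution is a semicircle for every $X$. But if $\tr X^4\to m_4$, then by Corollary \ref{cor:outliers} there are outliers exactly when $\tau_\infty>\theta^2$, that is, when $m_4>\pi$. They lie at $\pm(\sqrt{\tau_\infty}+\theta^2/\sqrt{\tau_\infty})$.

\section{Concluding remark}

For bounded standard ensembles, Theorem \ref{thm:main} determines exactly which functions obey the Gaussian equivalence principle at the level of individual eigenvalues. For general ensembles we have asked for integrability at a slightly larger variance, because $C_N$ may converge arbitrarily slowly. The exponent $1/12$ for polynomials comes from the method, and we do not claim that it is optimal. In particular, our results say nothing about the fluctuations of the outliers or about Tracy--Widom statistics at the edge.

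\appendix

\section{Proof of Proposition \ref{prop:entries}}\label{app:entries}

We use the following concentration inequality. If $\Phi(O,Z)$ is real and $L$-Lipschitz, then
\begin{equation}\label{eq:conc}
\PP(|\Phi-\EE\Phi|>t)\le2\exp(-cNt^2/L^2).
\end{equation}
It follows from the logarithmic Sobolev inequalities for $SO(N)$ and for the Gaussian measure, by tensorization; see \cite[Chapter 5]{Me}. We also use that $\bX$ is invariant under even permutations of the indices.

(1) Extend a real $\Phi$ from the overwhelming set to the whole space, with the same Lipschitz constant. This changes its mean by $O(N^{-D})$, and \eqref{eq:conc} applies. For a real matrix, do this for all $u^T\Phi v$, where $u,v$ run through a $1/4$-net of the sphere with at most $9^N$ points, and take $t=CN^\eps L$. The extensions agree with the original functions on one common set, so a union bound proves the claim. Real and imaginary parts are treated separately.

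(2) Apply \eqref{eq:conc}, noting that $M$ is $C$-Lipschitz and $\EE M=(\tr M)I$.

Before continuing we compute some means. Let $I$ be a set of at most four indices and $j\notin I$. Given the rows $o_i$, $i\in I$, of $O$, the row $o_j$ is uniform on the unit sphere of their orthogonal complement. The coordinates $\sqrt N\langle D_to_i,o_j\rangle$ of $(\xi_{ij})_{i\in I}$ thus have conditional covariances $(X_tX_u)_{im}+O_\prec(N^{-1})$. Their conditional moments are the corresponding Gaussian moments, up to factors $1+O(N^{-1})$. Gaussian moments are polynomials in the covariance. Expanding around the identity and using (2), we get for any polynomial $\Psi$ of $(\xi_{ij})_{i\in I}$
\begin{equation}\label{eq:cond}
\EE[\Psi\mid o_i,\,i\in I]=\gamma^I(\Psi)+\frac12\sum_{i,m\in I}\sum_{t,u}\big((X_tX_u)_{im}-\delta_{im}\delta_{tu}\big)\gamma^I(\partial_{i,t}\partial_{m,u}\Psi)+O_\prec(N^{-1}),
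\end{equation}
where $\gamma^I$ is the product measure. In particular,
\begin{equation}\label{eq:mean}
\EE\Psi=\gamma^I(\Psi)+O(N^{-1/2+\eps}).
\end{equation}
For $i\ne m$ and polynomials $M,M'$ in $\bX$, symmetry and (2) give
\[
\EE M_{im}M'_{im}=\frac{\EE[(MM'^T)_{ii}-M_{ii}M'_{ii}]}{N-1}=\frac{\tr(MM'^T)-\tr M\tr M'+O(N^{-1/2+\eps})}N .
\]
Apply \eqref{eq:cond} to $\Psi=F(\xi_{ij})F'(\xi_{mj})$ with centered $F,F'$; only the mixed second derivatives contribute. For distinct $i,j,m$ this yields
\begin{equation}\label{eq:triangle}
\EE\,M_{im}[F]_{ij}[F']_{jm}=N^{-2}\big(c(M,F,F')+O(N^{-1/2+\eps})\big).
\end{equation}
The left side does not depend on the indices.

(3) The first two claims follow from (2). By \eqref{eq:mean}, the off-diagonal entries of $\EE[F]$ are all equal to $N^{-1/2}\gamma(F)+O(N^{-1+\eps})$. Now use (1).

(4) By (1), $\diag T=\Lambda+\Lambda'$ with deterministic $\Lambda\prec L$ and with $\Lambda'\prec LN^{-1/2}$. The contribution of $\Lambda'$ is $O_\prec(LN^{-1/2})$. The contribution of $\Lambda$ has $\Lip\prec L$, and its mean is given by \eqref{eq:mean}.

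(5) Write the sum as $q_j=\Tr(B_jT)$, where $(B_j)_{im}=[F]_{ji}M^{\rm off}_{im}[F']_{mj}$. By (2) and (3), $\|B_j\|_2\prec N^{-1/2}$ and $\Lip B_j\prec N^{-1/2}$. Hence $\Lip q_j\prec L$, and it remains to bound $\EE q_j$.

Let $U\in SO(N)$ be the matrix of a $3$-cycle which sends $j'$ to $j$. Then $B_j(UO)=UB_{j'}(O)U^T$. Since $\|U-I\|_2\le\sqrt6$ and $T$ is regular,
\[
\|U^TT(UO,Z)U-T(O,Z)\|_2\prec L .
\]
So $q_j(UO,Z)-q_{j'}(O,Z)\prec LN^{-1/2}$, and all $\EE q_j$ agree up to $O(LN^{-1/2+\eps})$. Finally,
\[
\frac1N\sum_jq_j=\frac1N\sum_{i\ne m}([F][F'])_{im}M_{im}T_{mi}\prec N^{-3/2}\|[F][F']\|_2\|T\|_2\prec LN^{-1/2}.
\]

(6) Split $\diag T=\Lambda+\Lambda'$ as in (4). The contribution of $\Lambda'$ has Hilbert--Schmidt norm $\prec N^{-1/2}\|[F]\Lambda'[F']\|_2\prec LN^{-1/2}$. By (1) and \eqref{eq:mean}, the off-diagonal entries of $[F]\Lambda[F']$ are $O_\prec(LN^{-1/2})$. Hence $M^{\rm off}\circ([F]\Lambda[F'])$ has $\Lip\prec LN^{-1/2}$, and by (1) it may be replaced by its mean. The $(i,m)$ entry of the mean, for $i\ne m$, is $\Tr\Lambda-\Lambda_{ii}-\Lambda_{mm}$ times \eqref{eq:triangle}. This proves the first claim.

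The matrix $[F]\circ(MX_s)$ has $\Lip\prec N^{-1/2}$. The off-diagonal entries of its mean are all equal to $\sum_m\EE M_{im}[F]_{ij}(X_s)_{mj}$. The terms with $m\in\{i,j\}$ are $O(N^{-3/2+\eps})$ because $\tr M=\tr X_s=0$, and the others are given by \eqref{eq:triangle}. This proves the second claim.

(7) For $i\ne m$ let $\phi_{im}$ be the vector $([F]_{ij}(X_s)_{jm})_j$, so that we have to bound $\sum\langle\phi_{im},u\rangle^4$. We have $|\phi_{im}|^2\prec N^{-1}$. If $\{i,m\}\ne\{i',m'\}$, one of the four indices occurs exactly once, and it carries a centered factor. By \eqref{eq:mean}, $\langle\phi_{im},\phi_{i'm'}\rangle$ then has mean $O(N^{-3/2+\eps})$. It also has $\Lip\prec N^{-1}$, so it is $O_\prec(N^{-3/2})$.

Consequently, the Gram matrices of all choices of $n$ of these vectors have norm $\prec N^{-1}+nN^{-3/2}$, simultaneously. Let $a_1\ge a_2\ge\dots$ be the numbers $\langle\phi_{im},u\rangle^2$ in decreasing order. Then $a_n\prec(nN)^{-1}+N^{-3/2}$, uniformly in $|u|\le1$. Also $\sum_na_n\le\|[F](\diag u)X_s\|_2^2\prec1$. Therefore
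\[
\sum_na_n^2\prec\frac{a_1}N\sum_{n\le N^2}\frac1n+N^{-3/2}\sum_na_n\prec N^{-3/2}.\qed
\]

\section{Proof of Proposition \ref{prop:norm}}\label{app:norm}

\subsection{Comparison with Gaussian vectors}
Let $u$ be uniform on the unit sphere of $\RR^n$, and let $m\le n/2$. With respect to the standard Gaussian measure, $\sqrt n(u_1,\dots,u_m)$ has density
\[
\frac{\Gamma(n/2)}{\Gamma((n-m)/2)(n/2)^{m/2}}\,\big(1-|y|^2/n\big)_+^{(n-m-2)/2}e^{|y|^2/2};
\]
see \cite{DF}. Its maximum is attained at $|y|^2=m+2$. By Stirling's formula, the logarithm of the maximum is $-\frac12\log(1-m/n)+O(1/n)$, so the density is at most $e^{Cm/n}$. For fixed $m$ it tends to $1$ uniformly on $|y|\le C\log n$.

For $j\le N/4$ let $\cG_j$ be generated by the first $j-1$ rows of $O$. Given $\cG_j$, the vector $(\xi_{ij})_{i<j}$ is a linear image of a uniform vector on the unit sphere of a space of dimension $N-j+1$. Its covariance matrix $\Sigma_j$ has norm at most $2lR^2$, and has the diagonal blocks
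\[
C_{ij}=\frac N{N-j+1}\Big(\sum_{k\ge j}(X_r)_{ik}(X_s)_{ik}\Big)_{r,s}.
\]
These are $C$-Lipschitz in $O$, and by symmetry they have mean $I+O(N^{-1})$. By \eqref{eq:conc}, $\EE\|C_{ij}-I\|^2\le C/N$, and the event
\[
\Omega_j=\{\max_{i<j}\|C_{ij}-I\|\le N^{-1/3}\}\in\cG_j
\]
is overwhelming. On $\Omega_j$, the Gaussian law with covariance $C_{ij}$ has density $1+O(\|C_{ij}-I\|(1+|x|^2))$ with respect to $\gamma$ on $\mathbb B$. This law and the conditional law of $\xi_{ij}$ therefore both lie between $\gamma/2$ and $2\gamma$ on $\mathbb B$. Part (1) follows by successive conditioning, since by symmetry the two pairs may be taken to be $\{1,2\},\{1,3\}$ or $\{1,2\},\{3,4\}$.

\subsection{Truncation}
We turn to part (2). Put $K=N^{1/40}$ and write $F_N1_{\mathbb B}=\Phi_1+\Phi_2+\Phi_3$, according to whether $|F_N|\le K$, $K<|F_N|\le N^{2/5}$, or $|F_N|>N^{2/5}$. By \eqref{eq:tail},
\[
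\gamma(\Phi_2^2)=O(N^{-1/20}),\qquad\gamma(\Phi_3\ne0)=O(N^{-8/5}),\qquad\gamma(|\Phi_3|)=O(N^{-6/5}).
\]
Since $F_N$ is centered, $\gamma(\Phi_1)+\gamma(\Phi_2)=o(N^{-1/2})$. So on the overwhelming event that all $\xi_{ij}$ lie in $\mathbb B$,
\[
[F_N]=[\Phi_1-\gamma(\Phi_1)]+[\Phi_2-\gamma(\Phi_2)]+[\Phi_3]+o(1).
\]
By part (1), the probability that some row of $[\Phi_3]$ has two non-zero entries is $O(N^{3-16/5})$. If there is no such row, the norm of $[\Phi_3]$ is the modulus of its largest entry. This exceeds $\eps$ with probability at most $2N^2\gamma(|F_N|>\eps\sqrt N)+o(1)$, which tends to zero by \eqref{eq:tail}.

Now let $\Phi$ be $\Phi_1$ or $\Phi_2$, and let $\varsigma^2\ge\gamma(\Phi^2)$ be $\sigma^2$ or $O(N^{-1/20})$, respectively. Put $n=\lfloor N/(8l)\rfloor$, $I=\{1,\dots,n\}$, $J=\{n+1,\dots,2n\}$, and
\[
V=\big(\Phi(\xi_{ij})-\gamma(\Phi)\big)_{i\in I,\,j\in J}.
\]
The matrix $[\Phi-\gamma(\Phi)]$ is $N(N-1)/n^2$ times the average of its restrictions to $\pi(I)\times\pi(J)$, over even permutations $\pi$. It therefore suffices to show that
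\begin{equation}\label{eq:goal}
\EE\|V\|\le(C\varsigma+o(1))\sqrt N .
\end{equation}
All matrices below are polynomially bounded, so we may ignore the complements of overwhelming events.

Let $\mu_{ij}$ be the mean of $\Phi$ under the Gaussian law with covariance $C_{ij}$. Let $\cZ$ be the matrix with columns $z_j=1_{\Omega_j}(\Phi(\xi_{ij})-\mu_{ij})_{i\in I}$. On $\Omega_j$ we have $|\mu_{ij}-\gamma(\Phi)|\le C\varsigma\|C_{ij}-I\|$, and hence
\begin{equation}\label{eq:center}
\EE\|V-\cZ\|_2\le C\varsigma\sqrt N+o(1).
\end{equation}
On $\Omega_j$, let $\tilde z$ be defined like $z_j$, but from a Gaussian vector with covariance $\Sigma_j$. Its coordinates are centered, bounded by $2\|\Phi\|_\infty$, and have variance at most $2\varsigma^2$. By the density bound above, if $\Psi\ge0$ depends on at most $m$ coordinates, then
\begin{equation}\label{eq:dom}
\EE[\Psi(z_j)\mid\cG_j]\le e^{Cm/N}\,\EE\Psi(\tilde z).
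\end{equation}

We use the Brascamp--Lieb inequality in the form of Chen, Dafnis and Paouris \cite[Theorem 1]{CDP}. If centered Gaussian vectors $g_i$ have a joint covariance matrix which is at most $p$ times its block diagonal part, then
\[
\EE\prod_i\Psi_i(g_i)\le\prod_i\big(\EE\Psi_i(g_i)^p\big)^{1/p}\qquad\text{for all measurable }\Psi_i\ge0 .
\]
On $\Omega_j$ this applies with $p=4lR^2$. Together with Hoeffding's lemma and the bound $e^x\le1+x+x^2$ for $|x|\le1$, it gives
\begin{align}
\EE e^{\langle a,\tilde z\rangle}&\le\exp\big(Cp\|\Phi\|_\infty^2|a|^2\big)&&\text{for all }a,\label{eq:hoeff}\\
\EE e^{\langle a,\tilde z\rangle}&\le\exp\big(2p\varsigma^2|a|^2\big)&&\text{if }2p\|\Phi\|_\infty\max_i|a_i|\le1.\label{eq:bern}
\end{align}
Letting $a\to0$ in \eqref{eq:bern}, we also get $\EE\langle a,\tilde z\rangle^2\le4p\varsigma^2|a|^2$.

\subsection{The function $\Phi_2$}
Apply \eqref{eq:dom} and the Brascamp--Lieb inequality to $\exp(\lambda|z_j|^2)$ with $\lambda=1/(4pN^{4/5})$. This gives $\EE\exp(\lambda|z_j|^2)\le C\exp(4\lambda\varsigma^2N)$. So $|z_j|^2\le b:=C'N^{19/20}$ is overwhelming, where $C'$ may depend on the sequence $F_N$. The matrices $z_jz_j^T1_{|z_j|^2\le b}$ have conditional means of norm at most $C\varsigma^2$, and conditional second moments of norm at most $Cb\varsigma^2$.

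The matrix Freedman inequality \cite{Tr} states the following. A symmetric $n\times n$ martingale, with increments of norm at most $b$ and predictable quadratic variation of norm at most $v$, has an eigenvalue above $t$ with probability at most $n\exp(-t^2/(2v+2bt/3))$. Here $v=O(N^{19/10})$, and we obtain
\[
\|\cZ\|^2=\Big\|\sum_jz_jz_j^T\Big\|\prec N^{19/20}.
\]
With \eqref{eq:center} this proves \eqref{eq:goal}.

\subsection{The function $\Phi_1$}
Here no logarithm may be lost, and we separate large and small coordinates, as in the argument of Kahn and Szemer\'edi \cite{FKS}. Call a vector of norm at most one \emph{flat} if its coordinates are at most $K^3/\sqrt N$ in modulus. Call it \emph{sparse} if at most $s=N/K^6$ of its coordinates are non-zero. Every unit vector is the sum of a flat and a sparse one, so
\[
\|V\|\le\sup_{u,v\text{ flat}}u^TVv+\sup_{u\text{ sparse}}|V^Tu|+\sup_{v\text{ sparse}}|Vv| .
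\]
The last two terms have the same law, by an even permutation which exchanges $I$ and $J$. By \eqref{eq:center} it suffices to bound the first two with $\cZ$ in place of $V$.

Let $u,v$ be flat and $\lambda=\sqrt N/\sigma$. Since $K^7=o(\sqrt N)$, the vectors $a=\lambda v_ju$ satisfy the condition in \eqref{eq:bern}. Successive conditioning and \eqref{eq:dom} give $\EE\exp(\lambda u^T\cZ v)\le e^{CN}$. The flat vectors form a symmetric convex body, which has a $1/4$-net of size at most $9^n$ for its own norm. A union bound shows that the first supremum is at most $C\sigma\sqrt N$, except with probability $e^{-N}$.

Let $u$ be sparse. By \eqref{eq:hoeff}, $\langle u,\tilde z\rangle$ is subgaussian with constant $CK$, and its second moment is at most $C\sigma^2$. With $\lambda=K^{-5}$ we therefore have
\[
\EE\exp\big(\lambda\langle u,\tilde z\rangle^2\big)\le\exp\big(C\lambda\sigma^2+C\lambda^2K^4\big).
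\]
Using \eqref{eq:dom} with $m\le s$ and successive conditioning, we get
\[
\EE\exp\big(\lambda|\cZ^Tu|^2\big)\le\exp\big(C\lambda\sigma^2N+Cs\big).
\]
Taking a $1/2$-net for each possible support requires at most $\exp(Cs\log N)$ points in total. Hence, except with probability $e^{-s}$,
\[
\sup_{u\text{ sparse}}|\cZ^Tu|^2\le C\sigma^2N+CNK^{-1}\log N .
\]
This proves \eqref{eq:goal}, and with it the proposition.\qed

\end{document}
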